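# A monotone quantity for first return maps, and the geometry of parabolic towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short real proof of Lyubich's theorem that no generalized parabolic tower has essentially bounded geometry. To each first return map we attach one number. Central returns and parabolic transits do not increase it. Up to summable errors, each non-central return multiplies it by at most 7/8. The only distortion estimate used is the real Schwarz lemma. The same argument gives exponential decay of geometry for S-unimodal maps with a non-degenerate critical point.

## 1. Introduction

A parabolic tower is a sequence of interval maps $g_n:\bigcup_j I^n_j\to T^n$, each obtained from the previous one by a standard, cascade or parabolic renormalization. The definition is recalled in §5. The main theorem of [L3, Theorem 3.2] says that no tower has essentially bounded geometry.

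The first condition in the definition of essentially bounded geometry [L3, §3.3] requires all the intervals $I^n_j$ to be commensurable with $T^n$, uniformly in $n$. We show that this condition alone is impossible.

**Theorem A.** *For every parabolic tower there is a constant $C$ such that*
$$\min_j |I^n_j|/|T^n|\le C\,(7/8)^{n/8}\qquad\text{for all }n.$$
*In particular, there are no parabolic towers with essentially bounded geometry.*

Towers were introduced in [L3] to complete the proof of the decay of geometry theorem of [L1]. We obtain that theorem directly, without towers.

Let $f:[-1,1]\to[-1,1]$ be an even $C^3$ unimodal map with negative Schwarzian derivative, $f(1)=1$ and $f'(1)>1$. Assume that the critical point $0$ is non-degenerate and recurrent, and let $\alpha\in(-1,1)$ be a repelling fixed point. Let $I^0$ be the interval with endpoints $\pm\alpha$, and let $I^{n+1}\ni0$ be the central domain of the first return map to $I^n$. Level $n$ is *non-central* if the first return of $0$ to $I^n$ is not in $I^{n+1}$.

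**Theorem B.** *If $n_1-1<n_2-1<\cdots$ are the non-central levels of $f$, then*
$$|I^{n_i+1}|/|I^{n_i}|\le C\,(7/8)^{i/4}.$$

**Previous proofs.** Lyubich's proof of the tower theorem passes to analytic limits and uses complex bounds. It then uses Hinkle's rigidity result [H], quasiconformal conjugacies, and a separate theorem that one small scaling factor forces decay. The appendix of [L3] gives a variant based on the complex moduli estimates of [L2].

Decay of geometry for unimodal maps was reproved by Graczyk, Sands and Świątek [GSS], using pseudo-analytic extensions. The simplest earlier proof I know is Shen's [S]. It is purely real and builds on Martens's a priori bounds [M]. Shen's theorem also covers critical orders in $(1,2]$ and maps without negative Schwarzian; that generality is not claimed here.

**What is new.** The contribution is the proof, together with its explicit rates. It rests on one calculus inequality (Lemma 1), which holds however large or small the scaling factors are. Consequently it needs no real or complex a priori bounds, Koebe principle, starting condition, compactness or rigidity. It does not distinguish high from low returns, or bounded from unbounded combinatorics. No theorem from the works above is used.

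The idea of a monotone quantity that weights central and non-central domains differently comes from Lyubich's asymmetric modulus [L2] and from Graczyk–Świątek [GS]; see also [S]. Derivatives along the critical orbit were used in the Fibonacci case by Keller and Nowicki [KN].

## 2. The real Schwarz lemma

Intervals are open. For a bounded interval $K=(c,d)$ and $J=(a,b)\subset K$, put
$$\rho_K(x)=\frac1{x-c}+\frac1{d-x},\qquad \ell=\int_J\rho_K,\qquad [J:K]=\sup_J\frac{\rho_K}{\rho_J}=\tanh\frac\ell4 .$$
The last two expressions agree because both are Möbius invariant and both equal $|J|/|K|$ for concentric intervals. Both equal $1$ if $J$ and $K$ share an endpoint.

The ratio $[J:K]$ increases with $J$ and decreases with $K$, and $[J:L]\le[J:K]\,[K:L]$. Each of $\frac{b-a}{d-a}$ and $\frac{b-a}{b-c}$ is at most $1-e^{-\ell}\le4\tanh(\ell/4)$. Hence
$$|J|\le4\,[J:K]\,\min(d-a,\ b-c).\tag{1}$$

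Let $\mathcal S$ be the class of $C^1$ diffeomorphisms $\phi$ between intervals such that
$$[\phi J:\phi K]\le[J:K]$$
whenever $J\subset K$ and $K$ is compactly contained in the domain of $\phi$. By continuity, the inequality then holds whenever $K$ and $\phi K$ are bounded. The class $\mathcal S$ is closed under composition. It contains every $C^1$ diffeomorphism that is a locally uniform limit of its members.

**Schwarz lemma** (classical; see [MS, Ch. IV]). *A $C^3$ diffeomorphism with Schwarzian derivative $S\phi\ge0$ belongs to $\mathcal S$. In particular, so do inverse branches of maps with negative Schwarzian.*

*Proof.* Let $M$ be the Möbius map agreeing with $\phi$ to second order at $x\in K$. The function $|\phi'|^{-1/2}$ is concave, and $|M'|^{-1/2}$ is its tangent line at $x$. So $|\phi'|\ge|M'|$ and $\phi K\supset MK$. Thus $\rho_{\phi K}(\phi x)|\phi'(x)|\le\rho_K(x)$. Now integrate over $J$. ∎

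Letting $J$ shrink to a point in the definition of $\mathcal S$, we see that if $\phi\in\mathcal S$ maps $T$ into $K$, then
$$\rho_K(\phi x)\,|\phi'(x)|\le[\phi T:K]\,\rho_T(x).\tag{2}$$

## 3. The monotone quantity

### Box maps

Fix an even $C^3$ function $Q$ on $[-t_0,t_0]$ with $Q(0)=0$ and $Q''(0)>0$, and with $Q'>0$ and $SQ\le0$ on $(0,t_0]$. The model is $Q(x)=x^2$. The two inverse branches $\pm Q^{-1}$ lie in $\mathcal S$, and $\log(Q'(x)/x)$ is Lipschitz.

Let $T=(-t,t)$ with $t\le t_0$. A *box map* with *range* $T$ is an even map $F$ from an open subset of $T$ to $T$ with the following two properties. We call the components of that open subset the *domains* of $F$.

* One domain is the *central domain* $I=(-s,s)$, with $0<s<t$. The others are *side domains*.
* For each domain $J$ there is a bounded map $\psi_J\in\mathcal S$, defined on $T$, such that $\psi_J\circ F=Q$ on $J$ and $Q(J)=\psi_J(T)\cap[0,\infty)$.

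Thus $F$ maps each side domain $J$ onto $T$, with inverse $\phi_J=\pm Q^{-1}\circ\psi_J\in\mathcal S$. We call $F$ *central* if $F(0)\in I$. Write $\psi=\psi_I$ and $E=(s,t)$, and define
$$B=\sup_T|\psi'|,\qquad k=\sup_{J\text{ side}}[Q(J):Q(E)]\le1,\qquad \boxed{P(F)=\frac{Bk}{t}}$$
(with $k=0$ if there are no side domains). Since $\pm Q^{-1}\in\mathcal S$, a side domain $J\subset\pm E$ satisfies $[J:\pm E]\le k$.

A *word* $\omega=J_1\dots J_m$ is a finite, possibly empty, sequence of side domains. Put $\phi_\omega=\phi_{J_1}\circ\dots\circ\phi_{J_m}:T\to T$. The intervals $\phi_\omega(I)$ are disjoint, and their union is the set of points whose orbit meets $I$.

Suppose that $0$ returns to $I$. Then the first return map $RF$ to $I$ is a box map with range $I$. Its domains are the components of the sets $I\cap F^{-1}(\phi_\omega I)$, and the associated maps in $\mathcal S$ are $\psi\circ\phi_\omega|_I$. Since $\bar I\subset T$, the number $P(RF)$ is finite.

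Finally, let $\eta=\eta(F)\ge1$ be the ratio of the maximum to the minimum of $Q'(x)/x$ on $[s,t]$. In the model case $\eta=1$.

### The inequality

**Lemma 1.** *Let $\beta=\phi_\omega$ for a nonempty word $\omega$, and let $q=\operatorname{dist}(0,\beta I)$. Then*
$$\sup_I|\beta'|\cdot[I:(-q,t)]\le\frac78\,\eta^2\,k\,\frac st .$$

*Proof.* Rescale so that $t=1$, and assume $\beta>0$ by symmetry. Put
$$\sigma=\frac{Q\circ\beta-Q(s)}{Q(1)-Q(s)}:\ T\to(0,1).$$
By (2),
$$\frac{|\sigma'(x)|}{\sigma(x)(1-\sigma(x))}\le\frac{2k}{1-x^2}.\tag{3}$$
The mean value theorem, applied to $Q$ as a function of $x^2$, gives
$$\eta\,(\beta^2-s^2)\ge(1-s^2)\sigma,\qquad 2\beta|\beta'|\le\eta\,(1-s^2)|\sigma'|.\tag{4}$$
Fix $x\in I$, and put $u=\sigma(x)$ and $\mu=\sqrt{u(1-u)}\le\frac12$. By Cauchy–Schwarz,
$$a^2u+b^2(1-u)\ge(a+b)^2\mu^2.\tag{5}$$

*The derivative.* By (3) and (4), $\beta(x)|\beta'(x)|\le\eta k\mu^2$. By (4) and (5), $\eta\beta(x)^2\ge u+s^2(1-u)\ge(1+s)^2\mu^2$. Hence
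$$|\beta'(x)|\le\frac{\eta^{3/2}k\mu}{1+s}.\tag{6}$$

*The distance.* Let $\delta=\frac{1-s}{1+s}$. Integrating (3), with $k\le1$, shows that $\sigma\ge\delta^2u$ on $I$. So (4) and (5) give
$$\eta q^2\ge\delta^2u+s^2(1-u)\ge(\delta+s)^2\mu^2,$$
$$\eta(q^2-s^2)\ge(1-s^2)\delta^2u\ge(1-s^2)^2\delta^2\mu^2 .$$
Take square roots and add. Since $s-s^3<\frac25$ on $[0,1]$,
$$\sqrt\eta\,\Big(q+\sqrt{q^2-s^2}\Big)\ge\frac{2-s+s^3}{1+s}\,\mu\ge\frac{8\mu}{5(1+s)}.\tag{7}$$

*The ratio.* For $r\ge s$ and $y\in I$, the AM–GM inequality gives
$$\frac{s^2-y^2}{r+y}=2r-(r+y)-\frac{r^2-s^2}{r+y}\le\frac{2s^2}{r+\sqrt{r^2-s^2}}.$$
Also $\rho_I(y)=2s/(s^2-y^2)$ and $1+\sqrt{1-s^2}\ge2-s\ge\frac2{1+s}$. Together with (7), these give
$$[I:(-q,1)]\le\frac s{q+\sqrt{q^2-s^2}}+\frac s{1+\sqrt{1-s^2}}\le s(1+s)\Big(\frac{5\sqrt\eta}{8\mu}+\frac12\Big).$$
The product of this bound and (6) is at most $\eta^2ks\,(\frac58+\frac\mu2)\le\frac78\eta^2ks$. ∎

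### Monotonicity

**Proposition 2.** *Suppose $RF$ is defined and $P(F)$ is finite. If $F$ is central, then $P(RF)\le P(F)$. Otherwise $P(RF)\le\frac78\eta^2P(F)$.*

*Proof.* Write $\tilde B,\tilde k,\tilde s,\tilde E$ for the data of $RF$, so that $P(RF)=\tilde B\tilde k/s$. Let $\omega_*=J_1\dots J_m$ be the word with $F(0)\in L:=\phi_{\omega_*}(I)$. Then
$$\tilde B\le B\sup_I|\phi_{\omega_*}'|.$$

A side domain $\tilde J$ of $RF$ has $Q(\tilde J)=\psi\phi_\omega(I)$ for some $\omega\ne\omega_*$. Suppose an interval $D\subset T$ contains $\phi_\omega(I)$ and misses $L$. Then $\psi(D)$ contains positive numbers, lies below $Q(s)$, and misses $\psi(L)\supset[0,Q(\tilde s))$. So $\psi(D)\subset Q(\tilde E)$, and
$$[Q(\tilde J):Q(\tilde E)]\le[\phi_\omega I:D].\tag{8}$$

*Central case.* Here $\omega_*$ is empty, so $L=I$ and $\tilde B\le B$. Let $J$ be the first letter of $\omega$, and take $D=\pm E\supset J$. Then $[\phi_\omega I:D]\le[\phi_\omega I:J]\,[J:D]\le(s/t)k$. Hence $\tilde k\le ks/t$, as required.

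*Non-central case.* For $1\le i\le m$ let $L_i=\phi_{J_i\dots J_m}(I)$, so that $L_1=L$. Put $q=\min_i\operatorname{dist}(0,L_i)$.

If $\omega$ is not an initial segment of $\omega_*$, then $D=\phi_\omega(T)$ misses $L$. If $\omega=J_1\dots J_{i-1}$, then $L=\phi_\omega(L_i)$. One of $(-q,t)$ and $(-t,q)$ misses $L_i$, and we take $D$ to be its image under $\phi_\omega$. In both cases (8) gives
$$\tilde k\le[I:(-q,t)].$$

Now choose $i$ with $\operatorname{dist}(0,L_i)=q$, and write $\phi_{\omega_*}=\gamma\circ\beta$ with $\beta=\phi_{J_i\dots J_m}$. We claim that $|\gamma'|\le1$ on $L_i$. This is trivial if $i=1$. If $i>1$, then $\gamma(L_i)=L_1$ is disjoint from $\pm L_i$, because its points take longer to reach $I$. It is also no closer to $0$ than $L_i$. So $|\gamma(z)|\ge|z|$ for $z\in L_i$, and (2) gives $|\gamma'(z)|\le\rho_T(z)/\rho_T(\gamma z)\le1$.

Thus $\tilde B\le B\sup_I|\beta'|$, and Lemma 1 gives $\tilde B\tilde k/s\le\frac78\eta^2Bk/t$. ∎

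**Corollary 3.** *Let $F_1,F_2,\dots$ be box maps with $P(F_1)$ finite, each with range inside the central domain of its predecessor. Suppose that for each $j$, either $F_{j+1}=RF_j$, or $F_j$ is central and $P(F_{j+1})\le P(F_j)$. Then*
$$P(F_j)\le C\,(7/8)^{\nu_j},$$
*where $\nu_j$ is the number of non-central maps among $F_1,\dots,F_{j-1}$.*

*Proof.* The intervals $(s_j,t_j)$ are disjoint and $\log(Q'(x)/x)$ is Lipschitz. Hence $\prod_j\eta(F_j)<\infty$. ∎

### Small $P$ forces small domains

**Lemma 4.** *Let $F$ be a box map, and let $W=(-w,w)$ satisfy $I\subset W\subset T$. Let $W'\ni0$ and $J$ be subintervals of $W$, possibly equal, on each of which the first return time to $W$ is finite and constant. Exclude the case in which both $J\subset I$ and $F(J)\subset W$. Then*
$$|W'|^2|J|^2\le C\,P(F)\,|W|^4,$$
*where $C$ depends only on $Q$.*

*Proof.* An orbit uses only side domains while it is outside $W$. So $F(W')\subset\phi_{\omega'}(W)$ and $F(J)\subset\phi_\omega(W)$ for some words $\omega'$ and $\omega$.

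We have $[\phi_{\omega'}W:T]\le[W:T]$. Among intervals of a given length, the one centred at $0$ has the least $\rho_T$-length. Therefore $|\phi_{\omega'}W|\le|W|$, and
$$|Q(W')|\le2Bw.$$

If $J$ lies in a side domain $J_0$, then $Q(J)\subset\psi_{J_0}\phi_\omega(W)$, so $[Q(J):Q(E)]\le kw/t$. If $J\subset I$, then $\omega$ is nonempty, so $[Q(J):\psi T]\le[\phi_\omega W:T]\le kw/t$. In both cases $Q(s)$ is an endpoint of the larger interval, and both $Q(s)$ and $Q(J)$ lie in $[0,Q(w)]$. So (1) gives
$$|Q(J)|\le4k\,(w/t)\,Q(w).$$

Multiplying, $|Q(W')|\,|Q(J)|\le8P(F)w^2Q(w)$. Finally, $Q(w)\le Cw^2$, and $|Q(K)|\ge|K|^2/C$ for every interval $K$. ∎

## 4. Proof of Theorem B

Take $Q=f-f(0)$. We may assume $I^1\ne I^0$, since otherwise every level is central.

The orbit of $\partial I^0$ never enters $I^0$. So if $x\in I^0$ first returns at time $r$, the pull-backs of $I^0$ along $f(x),\dots,f^{r-1}(x)$ miss $I^0$ and contain no critical point. Hence $f^{r-1}$ maps an interval $V\ni f(x)$ diffeomorphically onto $I^0$. The maps $(f^{r-1}|_V)^{-1}-f(0)$ lie in $\mathcal S$. They show that the first return map $F_0$ to $I^0$ is a box map.

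The first return map to $I^j$ is $F_j=R^jF_0$. Let $j=n_i-1\ge1$. Since $F_j$ is non-central, Lemma 4 applies to it with $W=I^{n_i}$ and $J=W'=I^{n_i+1}$. With Corollary 3, it gives
$$\big(|I^{n_i+1}|/|I^{n_i}|\big)^4\le C\,P(F_j)\le C'(7/8)^i.\qquad∎$$

## 5. Parabolic towers

### Definition

We follow [L3, §3.1]. A tower is a sequence of $C^3$ maps $g_n:\bigcup_jI^n_j\to T^n$, $n\ge0$, with negative Schwarzian derivative. On each level, the finitely many intervals $I^n_j$ have disjoint closures inside $T^n$. Each *side interval* $I^n_j$, $j\neq0$, is mapped diffeomorphically onto $T^n$. The central branch $g=g_n|_{I^n_0}$ is even and unimodal, has a non-degenerate critical point at $0$, and sends $\partial I^n_0$ to $\partial T^n$.

The branches are defined on closed intervals, but we iterate only their restrictions to the interiors. This loses nothing, since endpoints are sent to $\partial T^n$ and never return. The uniform extendability of branches assumed in [L3] is not needed.

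The map $g_{n+1}$ consists of some of the branches of a first return map to an interval $T^{n+1}\subset I^n_0$. There are three cases.

* **Standard.** Here $g(0)\notin I^n_0$ and $T^{n+1}=I^n_0$. Returns are taken under $g_n$.
* **Cascade.** Here $g(0)\in I^n_0$, and some $g^r(0)$ lies in a side interval $I^n_j$. Then $T^{n+1}$ is the component of $g^{-r}(I^n_j)$ containing $0$. Returns are taken under $g_n$.
* **Parabolic.** Here $g$ has a saddle-node fixed point, and a Lavaurs map through it is given. The *transit map* $\Psi$ carries a point into a side interval, when possible, by iterates of $g$ and, in the parabolic basin, one use of the Lavaurs map. We have $\Psi(0)\in I^n_j$ for some $j\neq0$, and $T^{n+1}$ is the component of $\Psi^{-1}(I^n_j)$ containing $0$. Returns are taken under $g_n\circ\Psi$.

In each case, level $n$ has at least one side interval.

We recall what the Lavaurs maps are (compare [D]). Let $w'$ and $w$ be the right endpoints of $I^n_0$ and $T^n$. After a reflection, $g$ increases on $[0,w']$ and $g(w')=w$. It has a fixed point $p>0$ with $g'(p)=1$ and $g''(p)>0$, and $g(x)>x$ elsewhere. The basin is $A=(-p,p)$.

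In the coordinate $z=M(x)=2/\big(g''(p)(p-x)\big)$, the map $g$ is $z+1+O(1/z)$, with derivative $1+O(1/z^2)$. So products of derivatives along orbits tending to $p$ converge to nonzero limits. Hence the Fatou coordinates
$$\Phi_-(x)=\lim_{i\to\infty}\big(M(g^ix)-M(g^i0)\big),\qquad x\in A,$$
$$\Phi_+(x)=\lim_{i\to\infty}\big(M(g^{-i}x)-M(g^{-i}w')\big)+\text{const},\qquad x\in(p,w),$$
exist and satisfy $\Phi_\pm\circ g=\Phi_\pm+1$. The function $\Phi_-$ is even and maps $(0,p)$ onto $(0,\infty)$ as an increasing $C^1$ diffeomorphism. The function $\Phi_+$ is an increasing $C^1$ diffeomorphism onto a left half-line.

The given Lavaurs map and its compositions with $g$ are restrictions of the maps
$$\tau_j=\Phi_+^{-1}\circ(\Phi_-+\theta+j),\qquad j\in\mathbb Z,$$
for one fixed phase $\theta$. Both $\Phi_+$ and $\Phi_-^{-1}$ are limits of compositions of Möbius maps and inverse branches of $g$. So the inverse branches $\pm\tau_j^{-1}$ belong to $\mathcal S$.

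### Following a tower by box maps

All the estimates are now in place. It remains to run a sequence of box maps alongside the tower.

Take $Q=|g_0-g_0(0)|$ on $\overline{I^0_0}$. The map $g_0$ need not be even on its side intervals. However, the construction of $RF$ in §3 applies to it, with $\psi$ affine, and shows that $Rg_0$ is a box map.

Let $F$ be $g_0$ or a box map, with range $T$ and central domain $I$. An orbit *terminates* if it reaches a point where $F$ is undefined. We say that $F$ *induces level $n$* if:

1. $T^n\subset T$, and $g_n$ is a restriction of the first return map of $F$ to $T^n$;
2. the $F$-orbits of the endpoints of $T^n$ terminate without entering $T^n$.

For example, $g_0$ induces level $0$. By condition 2 the return time is locally constant, so each branch of $g_n$ is a single iterate of $F$. In particular $I^n_0\subset I$. By continuity and condition 2, we also have:

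$(*)$ The $F$-orbit of an endpoint of any $I^n_j$ terminates without returning to $T^n$.

**Lemma 5.** *Suppose $F$ induces level $n$.*

*(a) For some $i\ge0$, the map $R^iF$ induces level $n$ and its central domain is strictly contained in $T^n$.*

*(b) If level $n$ is not parabolic, then $F$ induces level $n+1$, and $g_n(0)\notin T^{n+1}$.*

*Proof.* (a) If $T^n\subset I$, then $RF$ is defined and induces level $n$. Suppose this could be repeated forever. The return time of $0$ to the current range increases at each non-central step, and it is bounded by the return time to $T^n$. So eventually all steps are central. The intersection of the ranges is then invariant under a single central branch, and it contains $\overline{T^n}$. This contradicts condition 2.

(b) Condition 1 is clear. In the standard case, condition 2 is $(*)$ and $g_n(0)\notin T^{n+1}$ by definition. In the cascade case, the intervals $g^i(T^{n+1})$, $1\le i\le r$, miss $T^{n+1}$, because their points leave $I^n_0$ sooner. So $g(0)\notin T^{n+1}$, and the endpoints of $T^{n+1}$ reach $\partial I^n_j$ without entering $T^{n+1}$. Now apply $(*)$. ∎

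The next lemma says that a parabolic transit behaves like one more central return.

**Lemma 6.** *Suppose $F$ induces a parabolic level $n$, and $I\subsetneq T^n$. Then $RF$ is defined and central, and $g_n(0)\notin T^{n+1}$. Moreover, there is a box map $F^*$ such that:*

* *its range lies in the central domain of $RF$, and its central branch is a restriction of that of $RF$;*
* *$P(F^*)\le P(RF)$;*
* *$F^*$ induces level $n+1$.*

*Proof.* Let $e$ be the right endpoint of $I$, so that $w'\le e<w$. The central branch of $RF$ is $g:g^{-1}(I)\to I$. Its domain contains $A$, and $g(0)\in A$, so $RF$ is central.

Normalize $\Phi_+(e)=1$, and reindex the $\tau_j$ so that $0\le\theta<1$. The interval $E$ of the box map $RF$ is then $E_1=\{0<\Phi_+<1\}$.

On the fundamental domain $[w',w)$, the function $\Phi_+$ takes an integer value only at $e$. This point lies in no side interval of $g_n$, because $F$ is undefined there. Hence $\Phi_-+\theta$ takes no integer value on $T^{n+1}$. It follows that $\theta>0$ and
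$$T^{n+1}\subset I^*:=\{\Phi_-+\theta<1\}\subset T^*:=\{\Phi_-+\theta<2\}.$$
Note that $I^*=g^{-1}(T^*)$ and $g(I^*)\cap I^*=\emptyset$. In particular $g(0)\notin T^{n+1}$.

*Construction.* Define $\hat F$ by changing $RF$ on $A\setminus I^*$. On $U_j=\{j<\Phi_-+\theta<j+1\}$, $j\ge1$, put $\hat F=\tau_{-j}$, and leave $\hat F$ undefined on $\partial U_j$. Each of the two components of $U_j$ is mapped onto $E_1$. Let $F^*$ be the first return map of $\hat F$ to $T^*$. Its central branch is $g:I^*\to T^*$.

*The estimate.* Cut the $\hat F$-orbit of a point of $U_1$, up to its return to $T^*$, into blocks that each end with one side branch of $RF$. Each block has an inverse $\gamma\circ\phi_J\in\mathcal S$ defined on all of $I$. Here $J$ is a side domain of $RF$, and $\gamma$ is the identity, $\pm g^{-j}$ or $\pm\tau_{-j}^{-1}$. The first block has $\gamma=\pm\tau_{-1}^{-1}$. The inverses of the later blocks have images disjoint from $T^*$.

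So the side domains of $F^*$ have the form
$$\pm\tau_{-1}^{-1}\circ\phi_J\circ\chi\,(T^*),\qquad J\subset E_1,$$
where $\chi:I\to I$ belongs to $\mathcal S$. With $\psi_1$ denoting the map $\psi$ of $RF$, we have $Q\circ\tau_{-1}^{-1}=\psi_1\circ\tau_{-2}^{-1}\in\mathcal S$. This map sends $E_1$ onto $Q(E^*)$, where $E^*=U_1\cap(0,p)$. Hence $F^*$ is a box map, and
$$k(F^*)\le[T^*:I]\,k(RF),\qquad B(F^*)\le B(RF).$$
Since $[T^*:I]=|T^*|/|I|$, we get $P(F^*)\le P(RF)$.

*The next level.* For $x\in A$, let $H(x)$ be the first point of the $F$-orbit of $\tau_j(x)$ that lies in $A$, if there is one. This does not depend on $j$, and $H\circ g=H$.

The first return map of $g_n\circ\Psi$ to $A$ is a restriction of $H$. The first return map of $\hat F$ to $A$ equals $H$ on $A\setminus I^*$ and equals $g$ on $I^*$. Since $H\circ g=H$ and $g(I^*)$ misses $I^*$, the maps $H$, $\hat F$ and $F^*$ have the same first return map to $T^{n+1}\subset I^*$. This proves condition 1.

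The transit sends $\partial T^{n+1}$ to the boundary of a side interval of $g_n$. By $(*)$, $H$ is undefined on $\partial T^{n+1}$. So the forward $F^*$-orbit of $x\in\partial T^{n+1}$ contains at most one further point, namely $g(x)\notin I^*$. This proves condition 2. ∎

### Proof of Theorem A

Start from $F_0=g_0$. Pass from each level to the next by Lemma 5(b) or Lemma 6, and then apply Lemma 5(a). List in order all the maps produced, including both $RF$ and $F^*$ at parabolic levels. This gives box maps $F_1,F_2,\dots$ as in Corollary 3. It also gives indices $0=j(0)<j(1)<\cdots$ such that $F_{j(n)}$ induces level $n$ and has central domain strictly inside $T^n$.

At least one of $F_{j(n)},\dots,F_{j(n+1)}$ is non-central. Otherwise they would all have the same critical value $v$, lying in the central domain of $F_{j(n+1)}$. Then $g_n(0)=v\in T^{n+1}$, contrary to Lemmas 5 and 6. So Corollary 3 gives, for $n\ge1$,
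$$P(F_{j(n)})\le C\,(7/8)^{n/2}.$$

Apply Lemma 4 to $F=F_{j(n)}$ with $W=T^n$ and $W'=I^n_0$. If $F(0)\notin W$, take $J=I^n_0$. If $F(0)\in W$, then $I\cap F^{-1}(W)=I^n_0$, and we take for $J$ any side interval of $g_n$. In both cases
$$\Big(\min_j|I^n_j|/|T^n|\Big)^4\le C\,(7/8)^{n/2}.\qquad∎$$
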